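\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\calclayout

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\Set}[2]{\left\{#1 \mathrel{} \middle| \mathrel{} #2 \right\}}
\DeclareMathOperator{\vol}{vol}

\title[Projection volumes and $\ell_1$ metrics]{On the coordinate
  projection volumes of a convex body and $\ell_1$ metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  The volumes of the codimension-two coordinate projections of a
  convex body in $\R^d$ form a Lorentzian matrix with zero diagonal,
  and it has been conjectured that every such matrix arises in this
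  way. After a normalization, the conjecture identifies these volumes
  with squared Euclidean distances. We prove that, up to an absolute
  constant factor, they are instead the distances between points of
  $\ell_1$. The proof embeds a norm attached to the body approximately
  into $\ell_1^N$, and compares projection volumes of any codimension
  with $\ell_1$ intrinsic volumes. It follows that the conjecture fails
  by a factor of order $d$, and by no more. We also show that for every
  $d \ge 5$ the matrix of squared distances of a regular $d$-gon is not
  even a limit of matrices of projection volumes. The conjecture
  therefore holds only for $d \le 4$.
\end{abstract}

\maketitle

\section{Introduction and main results}

The volumes of the coordinate projections of a convex body, by which we
mean a nonempty compact convex subset of $\R^d$, appear in several
parts of geometry. They are the subject of the Loomis--Whitney and
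Bollob\'as--Thomason inequalities \cite{LoWh,BoTh} and of many later
refinements (see \cite{ADS} for recent work). They are also the
building blocks of Leinster's integral geometry for the $1$-norm
\cite{Leinster}, through which they control the magnitude of convex
sets \cite{LeMe,Meckes,Meckes-HT}. Huang, Huh, Micha{\l}ek, Wang and
Wang \cite{HHMWW} asked which collections of numbers can occur as such
volumes.

For projections of codimension two, we answer this question up to an
absolute constant factor (Theorem \ref{Thm:l1}). We also show that the
conjectured exact answer is wrong in every dimension $d \ge 5$ (Theorem
\ref{Thm:polygon}).

Let $d \ge 3$ and let $A \subseteq \R^d$ be a convex body. For
$i \neq j$, let $p_{ij}(A)$ be the $(d-2)$-dimensional volume of the
projection of $A$ that deletes the coordinates $i$ and $j$, and put
$p_{ii}(A) = 0$. In terms of mixed volumes,
\begin{equation}
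  \label{Eq:mixed}
  p_{ij}(A) = d(d-1)\, V\bigl(A[d-2], [0,e_i], [0,e_j]\bigr).
\end{equation}
A symmetric matrix with nonnegative entries is \textbf{Lorentzian} if it
has at most one positive eigenvalue. The Alexandrov--Fenchel inequality
implies that
\begin{equation}
  \label{Eq:AF}
  \bigl(V(A[d-2],K_i,K_j)\bigr)_{1 \le i,j \le m} \text{ is Lorentzian}
\end{equation}
for all convex bodies $A, K_1, \dots, K_m \subseteq \R^d$ (see
\cite[Theorem 4.1]{BrHu}). In particular, the matrix $p(A)$ is
Lorentzian. The converse for $d = 4$ is proved in \cite{HHMWW}, along
with an analogue in all dimensions for irreducible algebraic
surfaces. That work led to the following conjecture; see also the
survey \cite{Huh}.

\begin{conj}
  \label{Con:Lorentzian}
  Every $d \times d$ Lorentzian matrix with zero diagonal is equal to
  $p(A)$ for some convex body $A \subseteq \R^d$.
\end{conj}

To avoid degenerate cases we call a symmetric matrix
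\textbf{admissible} if its diagonal entries are zero and its other
entries are positive. The \textbf{reduced matrix} of an admissible
$d \times d$ matrix $p$ is
\[
  \widetilde{p}_{ij} = \frac{p_{ij}}{p_{id}\, p_{jd}}, \qquad
  1 \le i,j \le d-1.
\]
Two admissible matrices $p$ and $p'$ have proportional reduced matrices
if and only if $p'_{ij} = w_i w_j p_{ij}$ for some
$w_1, \dots, w_d > 0$. Multiplying the $i^{\mathrm{th}}$ coordinate of
$A$ by $(w_1 \cdots w_d)^{1/(d-2)} / w_i$, for each $i$, has exactly
this effect on $p(A)$. So whether $p$ has the form $p(A)$ depends only
on $\widetilde{p}$, up to a scalar factor.

The matrix $p$ is congruent to $\widetilde{p}$ bordered by a row and
column of ones, with a zero in the corner. Hence $p$ is Lorentzian if
and only if $\widetilde{p}$ is negative semidefinite on the vectors
whose coordinates sum to zero. By Schoenberg's criterion
\cite{Schoenberg}, this means that
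$\widetilde{p}_{ij} = \norm{x_i - x_j}_2^2$ for some points $x_i$ of a
Euclidean space. For admissible matrices, then, Conjecture
\ref{Con:Lorentzian} says that reduced projection volumes are the same
thing as squared Euclidean distances.

Our first theorem shows that the correct model is $\ell_1$.

\begin{thm}
  \label{Thm:l1}
  There is an absolute constant $C$ such that the following hold for
  every $d \ge 4$ and every admissible $d \times d$ matrix $p$.
  \begin{enumerate}
  \item If $p = p(A)$ for a convex body $A \subseteq \R^d$, then there
    exist $N$ and $x_1, \dots, x_{d-1} \in \ell_1^N$ such that
    \[
      \norm{x_i - x_j}_1 \le \widetilde{p}_{ij} \le C \norm{x_i - x_j}_1
      \qquad \text{for all } i,j.
    \]
  \item If $\widetilde{p}_{ij} = \norm{x_i - x_j}_1$ for some affinely
    independent points $x_1, \dots, x_{d-1} \in \ell_1^N$, then
    $p = p(A)$ for a polytope $A \subseteq \R^d$.
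  \end{enumerate}
\end{thm}

Affine independence can always be arranged by an arbitrarily small
perturbation in additional coordinates. Thus Theorem \ref{Thm:l1} turns
the realization problem, up to the factor $C$, into the problem of
embedding a finite distance function into $\ell_1$.

This allows us to measure how far Conjecture \ref{Con:Lorentzian} is
from the truth. The \textbf{distortion} $\Delta(p)$ of an admissible
matrix $p$ is the infimum of all $D$ for which some convex body $A$,
with $p(A)$ admissible, satisfies
$\widetilde{p} \le \widetilde{p}(A) \le D \widetilde{p}$ entrywise.

\begin{cor}
  \label{Cor:distortion}
  There is an absolute constant $c > 0$ such that for every $d \ge 4$,
  \[
    c (d-2) \le \sup_p \Delta(p) \le d-2,
  \]
  where $p$ ranges over the admissible $d \times d$ Lorentzian
  matrices. If the supremum is restricted to those $p$ for which
  $\widetilde{p}$ also satisfies the triangle inequality, it is still
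  at least $c \sqrt{\log d}$.
\end{cor}

The last statement rests on a theorem of Naor and Young \cite{NaYo}. It
shows that the conjecture cannot be repaired by adding triangle
inequalities. The failure is also visible without passing to reduced
matrices: if $p \le p(A) \le D p$, then $\Delta(p) \le D^3$.

Because of the constant $c$, Corollary \ref{Cor:distortion} refutes the
conjecture only for large $d$. Our second theorem covers every
dimension left open by \cite{HHMWW}. Let
\begin{equation}
  \label{Eq:polygon}
  P_{ij} = 1 - \cos \frac{2\pi (i-j)}{d}, \qquad 1 \le i,j \le d,
\end{equation}
so that $P$ is the matrix of squared distances between the vertices of
a regular $d$-gon. Its nonzero eigenvalues are $d$, $-d/2$ and $-d/2$,
so it is Lorentzian.

\begin{thm}
  \label{Thm:polygon}
  If $d \ge 5$, then $P$ does not belong to the closure of the set of
  matrices $p(A)$, where $A \subseteq \R^d$ is a convex body.
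\end{thm}

Adding a small $\varepsilon > 0$ to the off-diagonal entries of $P$
gives a nonsingular Lorentzian matrix. So for each $d \ge 5$ the
counterexamples to Conjecture \ref{Con:Lorentzian} contain a nonempty
open set of admissible matrices. Since boxes settle the case $d = 3$,
the conjecture holds precisely when $d \le 4$.

\bigskip

Theorem \ref{Thm:l1} is deduced from a result that applies in every
codimension. Its formulation follows Meckes \cite{Meckes}, who bounded
the magnitude of a Euclidean convex body by embedding Euclidean space
approximately into $\ell_1^N$ and computing the $\ell_1$ intrinsic
volumes of the image. (The method was extended to other subspaces of
$L_1$ in \cite{Meckes-HT}.) For a convex body $K \subseteq \R^N$, the
$k^{\mathrm{th}}$ \textbf{$\ell_1$ intrinsic volume} $V_k'(K)$ is the
sum of the volumes of the projections of $K$ onto the $k$-dimensional
coordinate subspaces \cite{Leinster}.

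Here we embed a norm built from the body itself. Write
$A | F$ for the orthogonal projection of $A$ onto a subspace $F$. If
$A \subseteq \R^d$ has nonempty interior and surface area measure
$S_A$, define
\begin{equation}
  \label{Eq:norm}
  \norm{u}_A = \frac{\norm{u}_2 \vol_{d-1}(A | u^\perp)}{\vol_d(A)}
  = \frac{1}{2 \vol_d(A)} \int_{S^{d-1}} \abs{\inprod{u}{\theta}} \ dS_A(\theta).
\end{equation}
The second equality is Cauchy's projection formula. Approximating $S_A$
by a finitely supported measure and rescaling, we obtain an $N$ and a
linear map $T : \R^d \to \ell_1^N$ such that
\begin{equation}
  \label{Eq:embedding}
  \norm{u}_A \le \norm{Tu}_1 \le 2 \norm{u}_A \qquad \text{for all } u \in \R^d.
\end{equation}

\begin{thm}
  \label{Thm:comparison}
  Let $A \subseteq \R^d$ be a convex body with nonempty interior, and
  let $T$ satisfy \eqref{Eq:embedding}. If $E \subseteq \R^d$ is a
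  subspace of dimension $k \ge 1$ and $K \subseteq E$ is a convex body,
  then
  \begin{equation}
    \label{Eq:comparison}
    c_k V_k'(TK) \le \vol_k(K) \frac{\vol_{d-k}(A | E^\perp)}{\vol_d(A)}
    \le C_k V_k'(TK),
  \end{equation}
  where $c_k = (4^k k!)^{-1}$ and $C_k = (2^{k-1} k)^{k/2}$.
\end{thm}

The constants depend neither on $d$ nor on $N$. As a result, the
realization problem in any fixed codimension reduces, up to constants,
to a problem about zonotopes. For $I \subseteq \{1, \dots, d\}$, let
$\R^I$ be the corresponding coordinate subspace.

\begin{cor}
  \label{Cor:zonotope}
  Let $1 \le k < d$. For every convex body $A \subseteq \R^d$ with
  nonempty interior there is a zonotope $Z \subseteq \R^d$ such that
  \[
    c_k \vol_k(Z | \R^I) \le \vol_{d-k}\bigl(A | (\R^I)^\perp\bigr)
    \le C_k \vol_k(Z | \R^I)
  \]
  for all $I$ of size $k$. Conversely, for every zonotope $Z$ with
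  nonempty interior there is a polytope $A$ satisfying the same
  inequalities.
\end{cor}

Section \ref{S:l1} contains the proofs of Theorems \ref{Thm:l1} and
\ref{Thm:comparison} and of the two corollaries. Theorem
\ref{Thm:polygon} is proved in section \ref{S:polygon}, by a separate
argument. We refer to \cite{Schneider} for standard facts about mixed
volumes and surface area measures.

\section{Proofs of Theorems \ref{Thm:l1} and \ref{Thm:comparison} and
  their corollaries, and some related questions}
\label{S:l1}

Let $A \subseteq \R^d$ have nonempty interior. For linearly independent
vectors $u_1, \dots, u_k$ with span $E$, put
\[
  q_A(u_1, \dots, u_k) = \abs{u_1 \wedge \dots \wedge u_k}
  \frac{\vol_{d-k}(A | E^\perp)}{\vol_d(A)},
\]
where $\abs{u_1 \wedge \dots \wedge u_k}$ is the volume of the
parallelepiped $[0,u_1] + \dots + [0,u_k]$. In particular,
$q_A(u) = \norm{u}_A$.

Both parts of the next lemma are known, and we include the short proofs.
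The first is a local Loomis--Whitney inequality, which for $k=2$
appears in \cite{GHP}. The second is a weak form of the version of
Zhang's projection inequality \cite{Zhang} for subspaces that was
obtained by Alonso-Guti\'errez and Brazitikos \cite{AlBr}.

\begin{lemma}
  \label{Lem:projection}
  With the notation above,
  \begin{equation}
    \label{Eq:upper}
    q_A(u_1, \dots, u_k) \le 2^{k(k-1)/2} \prod_{i=1}^k \norm{u_i}_A
  \end{equation}
  and
  \begin{equation}
    \label{Eq:lower}
    \frac{\vol_d(A)}{\vol_{d-k}(A | E^\perp)} \le \int_E e^{-\norm{y}_A} \ dy.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $u$ and $v$ be linearly independent. Apply \eqref{Eq:AF} to the
  bodies $A$, $[0,u]$, $[0,v]$ and divide by $\vol_d(A)$. We find that
  \[
    \begin{pmatrix} 1 & \alpha & \beta \\ \alpha & 0 & \gamma \\
      \beta & \gamma & 0 \end{pmatrix},
    \qquad \alpha = \frac{\norm{u}_A}{d}, \quad
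    \beta = \frac{\norm{v}_A}{d}, \quad
    \gamma = \frac{q_A(u,v)}{d(d-1)},
  \]
  has exactly one positive eigenvalue. Its determinant
  $2\alpha\beta\gamma - \gamma^2$ is therefore nonnegative, and so
  $q_A(u,v) \le 2 \norm{u}_A \norm{v}_A$.

  Now let a prime denote projection onto $u_1^\perp$, and regard $A'$
  as a body in $u_1^\perp$. From the definition,
  \[
    q_A(u_1, \dots, u_k) = \norm{u_1}_A \, q_{A'}(u_2', \dots, u_k').
  \]
  The case $k=2$ of this identity and the bound just proved give
  $\norm{u_i'}_{A'} \le 2 \norm{u_i}_A$ for $i \ge 2$. Then
  \eqref{Eq:upper} follows by induction on $k$.

  For \eqref{Eq:lower}, let
  $g(y) = \vol_d(A \cap (A+y)) / \vol_d(A)$. If $\ell(x)$ is the length
  of the chord of $A$ through $x$ in the direction $y \neq 0$, then for
  $t \ge 0$,
  \[
    g(ty) = \frac{1}{\vol_d(A)} \int_{A | y^\perp}
    \max\{\ell(x) - t \norm{y}_2, 0\} \ dx.
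  \]
  So $t \mapsto g(ty)$ has value $1$ and right derivative
  $-\norm{y}_A$ at $t = 0$. It is log-concave by the Brunn--Minkowski
  inequality, and hence $g(y) \le e^{-\norm{y}_A}$. On the other hand,
  Fubini's theorem and the Cauchy--Schwarz inequality give
  \[
    \int_E g(y) \ dy = \frac{1}{\vol_d(A)} \int_{A | E^\perp}
    \vol_k\bigl(A \cap (x+E)\bigr)^2 \ dx
    \ge \frac{\vol_d(A)}{\vol_{d-k}(A | E^\perp)}.
    \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:comparison}]
  All three terms of \eqref{Eq:comparison} are proportional to
  $\vol_k(K)$, so it is enough to treat one $k$-dimensional $K$. By
  Auerbach's lemma, $E$ has a basis $u_1, \dots, u_k$ such that
  $\norm{u_i}_A = 1$ for each $i$ and
  \begin{equation}
    \label{Eq:Auerbach}
    \max_i \abs{\alpha_i} \le \Bigl\Vert \sum_i \alpha_i u_i \Bigr\Vert_A
    \qquad \text{for all } \alpha \in \R^k.
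  \end{equation}
  Take $K = [0,u_1] + \dots + [0,u_k]$. The middle term of
  \eqref{Eq:comparison} is then $q_A(u_1, \dots, u_k)$. By
  \eqref{Eq:Auerbach}, the integral in \eqref{Eq:lower} is at most
  $2^k k! \abs{u_1 \wedge \dots \wedge u_k}$. Thus Lemma
  \ref{Lem:projection} gives
  \begin{equation}
    \label{Eq:q-bounds}
    (2^k k!)^{-1} \le q_A(u_1, \dots, u_k) \le 2^{k(k-1)/2}.
  \end{equation}

  Let $U$ be the $N \times k$ matrix with columns $Tu_i$, and let $U_J$
  be its submatrix with rows in $J$. Then
  $V_k'(TK) = \sum_{\abs{J} = k} \abs{\det U_J}$. Expanding the
  determinants shows that
  \[
    V_k'(TK) \le \prod_{i=1}^k \norm{Tu_i}_1 \le 2^k.
  \]
  By \eqref{Eq:embedding} and \eqref{Eq:Auerbach}, the coordinate
  functionals of the basis $Tu_1, \dots, Tu_k$ of $TE$ have norm at
  most $1$. Extending them to $\ell_1^N$ by the Hahn--Banach theorem,
  we get a $k \times N$ matrix $\Phi$ with entries in $[-1,1]$ such
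  that $\Phi U$ is the identity. The Cauchy--Binet formula and
  Hadamard's inequality now yield $1 \le k^{k/2} V_k'(TK)$. These two
  bounds and \eqref{Eq:q-bounds} prove the theorem.
\end{proof}

The converse statements rely on Minkowski's existence theorem
\cite[Section 8.2]{Schneider}. It says that a finitely supported even
measure on the sphere, not concentrated on a great subsphere, is the
surface area measure of a polytope. Let $H$ be a Euclidean space of
dimension $m \ge 2$, and let $T : H \to \R^N$ be an injective linear
map with rows $t_a \in H$. Place mass $\norm{t_a}_2$ at each of the
points $\pm t_a / \norm{t_a}_2$, for every nonzero row. By Cauchy's
formula, the resulting polytope $Q \subseteq H$ satisfies
\begin{equation}
  \label{Eq:Minkowski}
  \norm{u}_2 \vol_{m-1}(Q | u^\perp) = \norm{Tu}_1 \qquad \text{for all } u \in H.
\end{equation}

\begin{proof}[Proof of Corollary \ref{Cor:zonotope}]
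  For any $N \times d$ matrix $T$, the zonotope $Z = T^t [0,1]^N$
  satisfies
  \[
    \vol_k(Z | \R^I) = \sum_{\abs{J} = k} \abs{\det T_{J,I}}
    = V_k'\bigl(T [0,1]^I\bigr).
  \]
  Given $A$, choose $T$ as in \eqref{Eq:embedding}, apply Theorem
  \ref{Thm:comparison} with $K = [0,1]^I$, and dilate $Z$ by the factor
  $\vol_d(A)^{1/k}$.

  Conversely, a zonotope with nonempty interior is a translate of
  $T^t [0,1]^N$ for some injective $T$. Let $Q$ be as in
  \eqref{Eq:Minkowski}. Then $T / \vol_d(Q)$ satisfies
  \eqref{Eq:embedding} for the body $Q$, and Theorem
  \ref{Thm:comparison} shows that a suitable dilate of $Q$ has the
  required property.
\end{proof}

For $k=2$ we need to recognize the quantity $V_2'$ as an $\ell_1$
distance. For $z, z' \in \R^N$, write
\[
  W(z,z') = V_2'\bigl([0,z] + [0,z']\bigr) = \sum_{a<b} \abs{z_a z_b' - z_b z_a'}.
\]
We use two standard devices of metric geometry, the tensor square and
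the inversion in the unit sphere.

\begin{lemma}
  \label{Lem:tensor}
  \begin{enumerate}
  \item If $\norm{z}_1 = \norm{z'}_1 = 1$, then
    \[
      \tfrac{1}{2} W(z,z') \le \norm{z \otimes z - z' \otimes z'}_1 \le 8 W(z,z').
    \]
  \item For nonzero $y$ in a normed space, let $y^* = y / \norm{y}^2$.
    Then
    \[
      \frac{1}{3} \frac{\norm{y-y'}}{\norm{y}\norm{y'}} \le \norm{y^* - y'^*}
      \le 3 \frac{\norm{y-y'}}{\norm{y}\norm{y'}}.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Changing the sign of $z'$ if necessary, we may assume that
  $\delta = \norm{z-z'}_1 \le \norm{z+z'}_1$. Then
  $W(z,z') = W(z,z-z') \le \delta$, and
  \[
    \norm{z \otimes z - z' \otimes z'}_1
    = \norm{z \otimes (z-z') + (z-z') \otimes z'}_1 \le 2\delta.
  \]
  For any real $t$ we have $\abs{1 - \abs{t}} \le \norm{z' - tz}_1$,
  which implies that $\norm{z' - tz}_1 \ge \delta/2$. In the same way,
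  $\norm{z - tz'}_1 \ge \delta/2$. Choose signs $\varphi_a$ with
  $\sum_a \varphi_a z_a = 1$, and put $t = \sum_a \varphi_a z_a'$.
  Summing against $\varphi_a$ inside the absolute values gives
  \begin{align*}
    2W(z,z') = \sum_{a,b} \abs{z_a z_b' - z_a' z_b}
    & \ge \norm{z' - tz}_1 \ge \delta/2, \\
    \norm{z \otimes z - z' \otimes z'}_1 = \sum_{a,b} \abs{z_a z_b - z_a' z_b'}
    & \ge \norm{z - tz'}_1 \ge \delta/2.
  \end{align*}
  These four estimates imply the claim.

  (2) Suppose that $r = \norm{y} \le \norm{y'} = s$. Since
  $y^* - y'^* = s^{-2}(y-y') + (r^{-2} - s^{-2}) y$ and
  $s - r \le \norm{y-y'}$, we have
  \[
    \norm{y^* - y'^*} \le \frac{2r+s}{r s^2} \norm{y-y'} \le \frac{3 \norm{y-y'}}{rs}.
  \]
  The lower bound is the upper bound applied to $y^*$ and $y'^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:l1}]
  (1) We write $\asymp$ for equality up to a factor bounded above and
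  below by positive absolute constants. Adding a small ball to $A$
  changes each $p_{ij}(A)$ by a factor of at most $2$, so we may assume
  that $A$ has nonempty interior. Choose $T$ as in
  \eqref{Eq:embedding}, and put $b_i = \norm{Te_i}_1$ and
  $z_i = Te_i / b_i$. Theorem \ref{Thm:comparison} with
  $K = [0,e_i] + [0,e_j]$, followed by Lemma \ref{Lem:tensor}(1), gives
  \[
    p_{ij} \asymp \vol_d(A)\, b_i b_j W(z_i,z_j)
    \asymp \vol_d(A)\, b_i b_j \norm{z_i \otimes z_i - z_j \otimes z_j}_1.
  \]
  For $i < d$, let
  $y_i = z_i \otimes z_i - z_d \otimes z_d \in \ell_1^{N^2}$. These
  vectors are nonzero because $p_{id} > 0$. By Lemma
  \ref{Lem:tensor}(2),
  \[
    \vol_d(A)\, b_d^2 \, \widetilde{p}_{ij}
    \asymp \frac{\norm{y_i - y_j}_1}{\norm{y_i}_1 \norm{y_j}_1}
    \asymp \norm{y_i^* - y_j^*}_1.
  \]
  We may therefore take $x_i$ to be a fixed multiple of $y_i^*$.

  (2) Let $H = \Set{u \in \R^{d-1}}{\sum_i u_i = 0}$. The map
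  $Tu = \sum_i u_i x_i$ is injective on $H$, so there is a
  $(d-2)$-dimensional polytope $Q \subseteq H$ satisfying
  \eqref{Eq:Minkowski}. Put $A_0 = Q \times [0,1] \subseteq \R^d$. For
  $i < d$ we have $p_{id}(A_0) = \vol_{d-2}(Q)/\sqrt{d-1}$, which does
  not depend on $i$.

  For distinct $i,j < d$, deleting the coordinates $i$ and $j$ maps $H$
  onto $\R^{d-3}$ with kernel $\R(e_i - e_j)$. Since $H$ is invariant
  under permutations of the coordinates, there is a $\gamma > 0$
  depending only on $d$ such that
  \[
    p_{ij}(A_0) = \gamma \vol_{d-3}\bigl(Q | (e_i - e_j)^\perp\bigr)
    = \frac{\gamma}{\sqrt{2}} \norm{x_i - x_j}_1.
  \]
  So $\widetilde{p}(A_0)$ is proportional to $\widetilde{p}$, and
  rescaling the coordinates of $A_0$ gives $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:distortion}]
  Let $c_1(\widetilde{p})$ be the infimum of all $D$ such that
  $\widetilde{p}_{ij} \le \norm{y_i - y_j}_1 \le D \widetilde{p}_{ij}$
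  for some points $y_i$ of some $\ell_1^N$. Theorem \ref{Thm:l1}
  implies that
  \begin{equation}
    \label{Eq:c1}
    c_1(\widetilde{p}) / C \le \Delta(p) \le c_1(\widetilde{p}).
  \end{equation}
  If $\widetilde{p}_{ij} = (i-j)^2$, then the triangle inequality along
  $1, 2, \dots, d-1$ shows that $c_1(\widetilde{p}) \ge d-2$. This
  proves the lower bound.

  For the upper bound, let $\widetilde{p}_{ij} = \norm{x_i - x_j}_2^2$
  with $x_1, \dots, x_{d-1} \in \R^m$. For each
  $\sigma \in \{-1,1\}^m$, the numbers $\inprod{\sigma}{x_i}$ cut the
  real line into two rays and at most $d-2$ bounded intervals. Let
  $f_\sigma(i)$ be the sum of the squared lengths of the bounded
  intervals to the left of $\inprod{\sigma}{x_i}$. By the
  Cauchy--Schwarz inequality,
  \[
    \frac{\inprod{\sigma}{x_i - x_j}^2}{d-2} \le \abs{f_\sigma(i) - f_\sigma(j)}
    \le \inprod{\sigma}{x_i - x_j}^2.
  \]
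  The average of the right hand side over $\sigma$ is
  $\widetilde{p}_{ij}$. So the points
  $y_i = (d-2) 2^{-m} (f_\sigma(i))_\sigma \in \ell_1^{2^m}$ show that
  $c_1(\widetilde{p}) \le d-2$.

  Finally, Naor and Young \cite{NaYo} proved that for every $n \ge 2$
  there is an $n$-point metric which is a squared Euclidean distance,
  and whose distortion in $\ell_1$ is at least an absolute constant
  times $\sqrt{\log n}$. Taking $n = d-1$ and using \eqref{Eq:c1} gives
  the last claim.
\end{proof}

\bigskip

We have not tried to optimize the constants, but they cannot be
removed. In Theorem \ref{Thm:l1} one must have $C \ge 2$, because for
$d = 4$ the reduced matrix $\widetilde{p}_{ij} = (i-j)^2$ is realized
by a convex body \cite{HHMWW}. An exact description of the matrices
$p(A)$ for $d \ge 5$ remains unknown.

The dependence on $k$ in Theorem \ref{Thm:comparison} is also
necessary. If $A = [0,1]^d$ and $T$ is the identity, then the middle
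term of \eqref{Eq:comparison} equals $V_k'(TK)$, by the $\ell_1$
Steiner formula \cite[Theorem 6.2]{Leinster}. Now let $A$ be the
Euclidean unit ball, and write $\omega_m$ for the volume of the unit
ball in $\R^m$. For nearly isometric multiples $T$ of the embeddings in
\cite[Proposition 9]{Meckes}, the ratio of the middle term to
$V_k'(TK)$ approaches
\[
  \frac{2^k}{\omega_k} \cdot \frac{\omega_{d-k}}{\omega_d}
  \left(\frac{\omega_d}{\omega_{d-1}}\right)^k,
\]
which tends to $2^k / \omega_k$ as $d \to \infty$. It would be
interesting to know the best constants, even for $k=2$.

\section{Proof of Theorem \ref{Thm:polygon}}
\label{S:polygon}

In this section $d \ge 5$, and indices are read modulo $d$. The idea is
that the large kernel of $P$ forces each hyperplane projection of $A$
to be cut out by constraints on pairs of adjacent coordinates. The
volumes of such bodies can be estimated directly.

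To deal with limits, we allow arbitrary vectors in \eqref{Eq:mixed}.
For $v_1, \dots, v_d \in \R^d$, let
\[
  p_{ij}(A;v) = d(d-1)\, V\bigl(A[d-2], [0,v_i], [0,v_j]\bigr).
\]
This is $\abs{v_i \wedge v_j}$ times the $(d-2)$-dimensional volume of
the projection of $A$ along $v_i$ and $v_j$. For an invertible linear
map $L$ we have $p(LA;Lv) = \abs{\det L}\, p(A;v)$.

\begin{lemma}
  \label{Lem:limit}
  If $p(A_n) \to P$, then $P = p(A;v)$ for some convex body
  $A \subseteq \R^d$ and some $v_1, \dots, v_d \in \R^d$.
\end{lemma}

\begin{proof}
  For large $n$ the body $A_n$ has dimension at least $d-2$. By John's
  theorem, after a translation there is a centered, possibly degenerate
  ellipsoid $\mathcal{E}_n$ with
  $\mathcal{E}_n \subseteq A_n \subseteq d \mathcal{E}_n$. Denote its
  semiaxes by $a_1 \ge \dots \ge a_d \ge 0$, and put
  $\tau_n = a_1 \cdots a_{d-2} > 0$. Let $L_n$ multiply the
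  $i^{\mathrm{th}}$ principal direction by $1/\max\{a_i, a_{d-2}\}$,
  and let $v_i^n = a_{d-2} L_n e_i$. The bodies $L_n A_n$ and the
  vectors $v_i^n$ are uniformly bounded, and
  \[
    p(L_n A_n; v^n) = p(A_n) / \tau_n.
  \]
  Since the left hand side is bounded, $\tau_n$ is bounded away from
  zero.

  The body $A_n$ contains a $(d-2)$-dimensional ellipsoid of volume
  $\omega_{d-2} \tau_n$. By the Cauchy--Binet formula, the square of
  this volume is at most $\sum_{i<j} p_{ij}(A_n)^2$. Hence $\tau_n$ is
  also bounded above. By the Blaschke selection theorem and the
  continuity of mixed volumes, a positive multiple of $P$ has the form
  $p(A;v)$. It remains only to dilate $A$.
\end{proof}

From now on we suppose that $p(A;v) = P$, and we aim for a
contradiction. Let $h_A$ be the support function of $A$. Let
$\mathcal{U}$ be the closed set of all $u \in \R^d$ such that
\[
  \Set{i}{\inprod{u}{v_i} \neq 0} \subseteq \{j, j+1\} \quad \text{for some } j.
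\]
The next proof begins with the standard first step in the study of
equality in the Alexandrov--Fenchel inequality; compare \cite{ShvH}.

\begin{lemma}
  \label{Lem:normals}
  For every $l$,
  \begin{equation}
    \label{Eq:cylinder}
    A + \R v_l = \Set{y \in \R^d}{\inprod{y}{u} \le h_A(u)
      \text{ for all } u \in \mathcal{U} \cap v_l^\perp}.
  \end{equation}
  Moreover, for each $m \neq l$ there is a
  $u \in \mathcal{U} \cap v_l^\perp$ with $\inprod{u}{v_m} \neq 0$.
\end{lemma}

\begin{proof}
  Let $A_l = A | v_l^\perp$. Let $S_l$ be $\norm{v_l}_2$ times the
  surface area measure of $A_l$ in $v_l^\perp$, regarded as a measure
  on $S^{d-1}$. For every convex body $M$,
  \begin{equation}
    \label{Eq:S_l}
    d(d-1)\, V\bigl(A[d-2], [0,v_l], M\bigr) = \int h_M \ dS_l.
  \end{equation}

  Fix $c \in \ker P$ and a convex body $M$. Let $B$ be the bilinear
  form $V(A[d-2], \cdot, \cdot)$ on formal linear combinations of the
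  segments $[0,v_l]$ and $M$. Put $x = \sum_l c_l [0,v_l]$ and
  $y = \sum_l [0,v_l]$. Then $B(y,y) > 0$, so by \eqref{Eq:AF} the form
  $B$ is negative semidefinite on the $B$-orthogonal complement of $y$.
  Since $B(x,y) = B(x,x) = 0$, the Cauchy--Schwarz inequality shows
  that $x$ is $B$-orthogonal to this complement. Hence $B(x,M) = 0$.
  Differences of support functions are dense in $C(S^{d-1})$, so
  \eqref{Eq:S_l} gives
  \[
    \sum_l c_l S_l = 0 \qquad \text{for every } c \in \ker P.
  \]

  Let $\sigma = \sum_l S_l$ and $s_l = dS_l / d\sigma$. For
  $\sigma$-almost every $u$, the vector $(s_l(u))_l$ is nonnegative,
  nonzero, and orthogonal to $\ker P$. By \eqref{Eq:polygon}, this
  means that $s_l(u) = f(2\pi l/d)$ for a nonzero function
  $f(\theta) = \alpha + \beta \cos\theta + \gamma \sin\theta$. Such a
  function has at most two zeros on the circle, and if it has two it
  changes sign at both. As all the $s_l(u)$ are nonnegative, they
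  vanish for at most two indices, and two such indices must be
  adjacent. But $S_l$ is concentrated on $v_l^\perp$, so for almost
  every $u$ we have $s_l(u) = 0$ whenever $\inprod{u}{v_l} \neq 0$.
  Thus $S_l$ is supported in $\mathcal{U} \cap v_l^\perp$.

  Taking $M = [0,v_m]$ in \eqref{Eq:S_l} and using $P_{lm} > 0$ proves
  the second assertion. If $A_l$ had empty interior in $v_l^\perp$,
  then $S_l$ would be supported in a pair $\{u,-u\}$. We would have
  $\inprod{u}{v_m} \neq 0$ for $d-1 > 2$ values of $m$, which is
  impossible for $u \in \mathcal{U}$. So $A_l$ has nonempty interior.

  Let $A_l'$ be the intersection of $v_l^\perp$ with the right hand
  side of \eqref{Eq:cylinder}. It contains $A_l$, and it is bounded
  because the support of $S_l$ lies in no closed hemisphere of
  $v_l^\perp$. The two bodies have the same support function on the
  support of $S_l$, so $V(A_l[d-2], A_l') = \vol_{d-1}(A_l)$.
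  Minkowski's first inequality gives
  $\vol_{d-1}(A_l') \le \vol_{d-1}(A_l)$, and therefore $A_l' = A_l$.
\end{proof}

If the elements of $\mathcal{U}$ are regarded as linear functionals,
the conclusions of Lemma \ref{Lem:normals} are unaffected by affine
changes of coordinates and by rescaling the vectors $v_i$.

\begin{lemma}
  \label{Lem:independent}
  The vectors $v_1, \dots, v_d$ are linearly independent.
\end{lemma}

\begin{proof}
  Suppose that $\sum_i a_i v_i = 0$ is a nontrivial relation. By Lemma
  \ref{Lem:normals} with $l = m+1$, there is a $u$ with
  $\inprod{u}{v_m} \neq 0$ which is orthogonal to $v_i$ for all
  $i \notin \{m-1,m\}$. So $a_m \neq 0$ implies $a_{m-1} \neq 0$. Every
  nontrivial relation therefore has all of its coefficients nonzero,
  and the relation is unique up to scale.

  After rescaling the $v_i$, we may identify $\R^d$ with
  $\Set{(t,z) \in \R^d \times \R}{\sum_i t_i = 0}$ in such a way that
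  $v_i = (e_i - e_{i+1}, 0)$. Then $\mathcal{U}$ consists of the
  functionals of the form $\alpha t_j + \zeta z$. Let $I_j(z)$ be the
  compact interval of values taken by $t_j$ on the slice of $A$ at
  height $z$. By \eqref{Eq:cylinder},
  \[
    A + \R v_l = \Set{(t,z)}{t_j \in I_j(z) \text{ for all } j \notin \{l,l+1\}}.
  \]

  Let $G$ be the image of $A$ under
  $(t,z) \mapsto (t_3 + t_4, t_5, \dots, t_d, z)$. The kernel of this
  map is spanned by $v_1$ and $v_3$, so $G$ has nonempty interior
  because $P_{13} > 0$. Consider the nonempty fibers of $G$ over the
  points $(t_5, \dots, t_d, z)$. The formula with $l = 1$ shows that
  the fiber is $I_3(z) + I_4(z)$. The formula with $l = 3$ shows that
  it is
  \[
    -I_1(z) - I_2(z) - (t_5 + \dots + t_d).
  \]
  The first expression does not change when $t_5$ varies, while the
  second does. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:polygon}]
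  Suppose that $P$ lies in the closure. By Lemmas \ref{Lem:limit} and
  \ref{Lem:independent}, we may choose affine coordinates in which each
  $v_i$ is a multiple of $e_i$ and each coordinate maps $A$ onto
  $[0,1]$. Then $p = p(A)$ satisfies $p_{ij} = w_i w_j P_{ij}$ for some
  $w_i > 0$. Since $d \ge 5$, for every $m$ we have
  \begin{equation}
    \label{Eq:cross-ratio}
    \frac{p_{m,m+1}\, p_{m+2,m+3}}{p_{m,m+2}\, p_{m+1,m+3}}
    = \frac{1}{16 \cos^4(\pi/d)} < \frac{1}{4}.
  \end{equation}

  Let $C_i \subseteq [0,1]^2$ be the projection of $A$ onto the
  coordinates $(y_i, y_{i+1})$. For an arc
  $[a,b] = \{a, a+1, \dots, b\}$ of at most $d-1$ indices, let
  $A_{[a,b]}$ be the projection of $A$ onto the coordinates in the arc.
  Then
  \begin{equation}
    \label{Eq:path}
    A_{[a,b]} = \Set{y \in [0,1]^{[a,b]}}{(y_i, y_{i+1}) \in C_i
      \text{ for } i = a, \dots, b-1}.
  \end{equation}
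  For arcs of $d-1$ indices this is \eqref{Eq:cylinder}. It follows for
  shorter arcs by deleting end coordinates, since each $C_i$ projects
  onto $[0,1]$ in both directions.

  Consider the projection of $A$ that deletes $y_l$ and $y_{l+2}$, and
  its fibers in the direction $y_{l+1}$ over the points of
  $A_{[l+3,l-1]}$. By \eqref{Eq:path} for the arc $[l+1,l-1]$, the
  fiber depends only on $y_{l+3}$. By \eqref{Eq:path} for the arc
  $[l+3,l+1]$, it depends only on $y_{l-1}$. These are different
  coordinates because $d \ge 5$, so the fiber is constant on the
  interior of $A_{[l+3,l-1]}$. That interior is nonempty since
  $p_{l,l+2} > 0$. Hence the projection is the product
  $[0,1] \times A_{[l+3,l-1]}$. Writing $\vol$ for volume in the
  appropriate dimension, we have
  \begin{equation}
    \label{Eq:volumes}
    p_{l,l+1} = \vol A_{[l+2,l-1]} \qquad \text{and} \qquad
    p_{l,l+2} = \vol A_{[l+3,l-1]}.
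  \end{equation}
  The product structure also shows that, for each $m$, the projection
  of $A$ onto $(y_{m-1}, y_{m+1})$ is the whole unit square.

  For $s \in [0,1]$, define the nonempty compact intervals
  \[
    X_m(s) = \Set{t}{(s,t) \in C_{m-1}} \qquad \text{and} \qquad
    Y_m(s) = \Set{t}{(t,s) \in C_m}.
  \]
  By the last observation, every $X_m(s)$ meets every $Y_m(s')$. Call
  $m$ \textbf{left} if the intervals $X_m(s)$ have a common point, and
  \textbf{right} if the intervals $Y_m(s)$ do. If $m$ is not left, then
  two of the $X_m(s)$ are disjoint, and every $Y_m(s')$ contains the
  gap between them. So every index is left or right. If $m$ is left,
  then Helly's theorem on the line shows that every $Y_m(s')$ meets
  $N_m = \bigcap_s X_m(s)$.

  We now consider the inequalities
  \[
    (\mathrm{L}_m) \quad 2 p_{m-3,m-2} \ge p_{m-3,m-1}, \qquad\qquad
    (\mathrm{R}_m) \quad 2 p_{m+2,m+3} \ge p_{m+1,m+3}.
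  \]
  By \eqref{Eq:cross-ratio}, $(\mathrm{R}_m)$ and $(\mathrm{L}_{m+3})$
  cannot both hold. We make two claims.
  \begin{enumerate}
  \item[(a)] If $m$ is left, then $(\mathrm{L}_m)$ holds. If $m$ is
    right, then $(\mathrm{R}_m)$ holds.
  \item[(b)] If $m$ and $m+1$ are both left, then $(\mathrm{R}_m)$
    holds. If $m$ and $m-1$ are both right, then $(\mathrm{L}_m)$
    holds.
  \end{enumerate}
  Reversing the cyclic order exchanges the two halves of each claim, so
  we need only prove the first halves.

  For (a), fix a point of $A_{[m+1,m-4]}$. The slice of $A_{[m-1,m-4]}$
  over it is the planar convex set
  \[
    \Set{(y_{m-1}, y_m) \in C_{m-1}}{y_m \in Y_m(y_{m+1})}.
  \]
  This set projects onto $Y_m(y_{m+1})$, and it contains the unit
  segment $[0,1] \times \{t\}$ for any $t \in N_m \cap Y_m(y_{m+1})$.
  Its area is therefore at least half the length of $Y_m(y_{m+1})$.
  Integrating gives $2 \vol A_{[m-1,m-4]} \ge \vol A_{[m,m-4]}$, which
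  is $(\mathrm{L}_m)$ by \eqref{Eq:volumes}.

  For (b), let $\psi(t)$ be the volume of the slice of $A_{[m+4,m]}$ at
  $y_m = t$, and let $g(t)$ be the length of
  $\Set{s}{(t,s) \in C_m}$. By \eqref{Eq:path} and \eqref{Eq:volumes},
  \[
    p_{m+1,m+3} = \int_0^1 \psi \qquad \text{and} \qquad
    p_{m+2,m+3} = \int_0^1 g \psi.
  \]
  For $r \in N_m$, the slice at $y_m = r$ is all of $A_{[m+4,m-1]}$, so
  $\psi$ attains its maximum at $r$. By the Brunn--Minkowski
  inequality, $\psi$ is nondecreasing on $[0,r]$ and nonincreasing on
  $[r,1]$. Let $\tau_r$ be the height function of the triangle with
  vertices $(0,0)$, $(1,0)$ and $(r,1)$. Chebyshev's integral
  inequality, applied on each side of $r$, gives
  \begin{equation}
    \label{Eq:tent}
    \int_0^1 \tau_r \psi \ge \frac{1}{2} \int_0^1 \psi
    \qquad \text{for every } r \in N_m.
  \end{equation}
  Since $m+1$ is left, $C_m$ contains a segment
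  $[0,1] \times \{\beta\}$. Since $m$ is left, $C_m$ also contains
  points $(r_0,0)$ and $(r_1,1)$ with $r_0, r_1 \in N_m$. It therefore
  contains the two triangles spanned by the segment and these points,
  and so $g \ge \beta \tau_{r_0} + (1-\beta) \tau_{r_1}$. Now
  $(\mathrm{R}_m)$ follows from \eqref{Eq:tent}.

  To finish, suppose that $m$ is right. Then $(\mathrm{R}_m)$ holds, so
  $(\mathrm{L}_{m+3})$ fails, and by (a) the index $m+3$ is right and
  not left. Iterating this around the cycle shows that no index is both
  left and right, and that $m$ and $m+3$ always have the same type. In
  particular the types of $0,1,2,3$ cannot alternate, so some pair
  $m, m+1$ has the same type. If both are left, then $(\mathrm{R}_m)$
  holds by (b) and $(\mathrm{L}_{m+3})$ holds by (a). If both are
  right, then $(\mathrm{L}_{m+1})$ holds by (b) and
  $(\mathrm{R}_{m-2})$ holds by (a). Either case contradicts
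  \eqref{Eq:cross-ratio}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlBr}
D.~Alonso-Guti\'errez and S.~Brazitikos.
Reverse Loomis--Whitney inequalities via isotropicity.
\emph{Proc. Amer. Math. Soc.}, 149:817--828, 2021.

\bibitem{ADS}
G.~Averkov, K.~von Dichter, and I.~Soprunov.
On the log-submodularity for zonoids: from mixed volume inequalities to
the hypercube.
Preprint, arXiv:2608.14909, 2026.

\bibitem{BoTh}
B.~Bollob\'as and A.~Thomason.
Projections of bodies and hereditary properties of hypergraphs.
\emph{Bull. London Math. Soc.}, 27:417--424, 1995.

\bibitem{BrHu}
P.~Br\"and\'en and J.~Huh.
Lorentzian polynomials.
\emph{Ann. of Math. (2)}, 192:821--891, 2020.

\bibitem{GHP}
A.~Giannopoulos, M.~Hartzoulaki, and G.~Paouris.
On a local version of the Aleksandrov--Fenchel inequality for the
quermassintegrals of a convex body.
\emph{Proc. Amer. Math. Soc.}, 130:2403--2412, 2002.

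\bibitem{HHMWW}
D.~Huang, J.~Huh, M.~Micha{\l}ek, B.~Wang, and S.~Wang.
Realizations of homology classes and projection areas.
Preprint, arXiv:2505.08881, 2025.

\bibitem{Huh}
J.~Huh.
Volume polynomials.
In \emph{Proceedings of the International Congress of Mathematicians}, 2026.

\bibitem{Leinster}
T.~Leinster.
Integral geometry for the $1$-norm.
\emph{Adv. in Appl. Math.}, 49:81--96, 2012.

\bibitem{LeMe}
T.~Leinster and M.~W. Meckes.
The magnitude of a metric space: from category theory to geometric
measure theory.
In \emph{Measure Theory in Non-Smooth Spaces}. De Gruyter Open, Warsaw, 2017.

\bibitem{LoWh}
L.~H. Loomis and H.~Whitney.
An inequality related to the isoperimetric inequality.
\emph{Bull. Amer. Math. Soc.}, 55:961--962, 1949.

\bibitem{Meckes}
M.~W. Meckes.
On the magnitude and intrinsic volumes of a convex body in Euclidean space.
\emph{Mathematika}, 66:343--355, 2020.

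\bibitem{Meckes-HT}
M.~W. Meckes.
Magnitude and Holmes--Thompson intrinsic volumes of convex bodies.
\emph{Canad. Math. Bull.}, 66:854--867, 2023.

\bibitem{NaYo}
A.~Naor and R.~Young.
Vertical perimeter versus horizontal perimeter.
\emph{Ann. of Math. (2)}, 188:171--279, 2018.

\bibitem{Schneider}
R.~Schneider.
\emph{Convex Bodies: The Brunn--Minkowski Theory}.
Cambridge University Press, second expanded edition, 2014.

\bibitem{Schoenberg}
I.~J. Schoenberg.
Remarks to Maurice Fr\'echet's article ``Sur la d\'efinition axiomatique
d'une classe d'espace distanci\'es vectoriellement applicable sur
l'espace de Hilbert''.
\emph{Ann. of Math. (2)}, 36:724--732, 1935.

\bibitem{ShvH}
Y.~Shenfeld and R.~van Handel.
The extremals of Minkowski's quadratic inequality.
\emph{Duke Math. J.}, 171:957--1027, 2022.

\bibitem{Zhang}
G.~Zhang.
Restricted chord projection and affine inequalities.
\emph{Geom. Dedicata}, 39:213--222, 1991.

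\end{thebibliography}

\end{document}
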